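\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\LRR}{\textup{\textsc{LRR}}}
\newcommand{\GenR}{\textup{\textsc{GenR}}}

\title{Greedy is a $0.9$-Approximation for Maximum Coverage\\ on Large Left-Regular Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balkanski, Chatzitheodorou and Sentenac showed that on left-regular random graphs the greedy algorithm for maximum coverage beats its worst-case ratio $1-1/e$ by a tiny constant. We prove that its expected approximation ratio is at least $0.9$ on all sufficiently large graphs in this model, uniformly in the degree and the budget. No constant above $0.9253$ is possible. For graphs of every size, we prove a ratio of $0.7$.

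We then allow arbitrary left degrees and sides of arbitrary sizes, and prove a ratio of $0.78$ once the budget exceeds an absolute constant. This covers Erd\H{o}s--R\'enyi bipartite graphs. The proofs combine an analysis of all phases of greedy with interpolation and first-moment bounds on the optimum.
\end{abstract}

\section{Introduction}

In maximum coverage, we are given a bipartite graph with sides $L$ and $R$ and must choose $k$ nodes of $L$ with as many neighbors as possible. The greedy algorithm guarantees a $1-1/e$ fraction of the optimum \cite{NWF78}, and improving this factor is NP-hard \cite{Fei98}. On real data greedy does much better.

To explain this, Balkanski, Chatzitheodorou and Sentenac \cite{BCS26} studied the left-regular random model $\LRR(n,d)$. Here $|L|=|R|=n$, and the left nodes have independent, uniformly random neighborhoods of size $d$. Their main theorem gives a constant $c>0$ such that greedy is a $(1-1/e+c)$-approximation in expectation for all $n,d,k$. The value of $c$ that their proof yields is below $\exp(-10^9)$. In the other direction, they found budgets for $d=2$ at which the limiting ratio is at most $0.9253$. (Their Theorem 3 states $0.94$, but the expression in its proof evaluates to $0.9252\ldots$) This leaves the following question.

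\begin{center}
\emph{Where between $0.632$ and $0.926$ does the average-case guarantee of greedy lie?}
\end{center}

\paragraph{Our results.} For large graphs, it lies near the top of this interval.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that, for all $n\ge n_0$, $d\in[n]$ and $k\in[n]$, greedy is a $0.9$-approximation in expectation on $\LRR(n,d)$.
\end{theorem}

By the example above, the constant is within $0.026$ of the best possible. Our second result needs no assumption on $n$.

\begin{theorem}\label{thm:alln}
For all $n\in\mathbb N$, $d\in[n]$ and $k\in[n]$, greedy is a $0.7$-approximation in expectation on $\LRR(n,d)$.
\end{theorem}

\paragraph{Extensions.} In the model $\GenR(n,m,d_1,\dots,d_n)$ there are $m$ right nodes, and the $i$-th left node has a uniformly random neighborhood of size $d_i$, independently of the others. For equal degrees, \cite{BCS26} improves on $1-1/e$ by an amount that depends on $n/m$. It leaves open an unconditional improvement for unequal degrees, as well as the Erd\H{o}s--R\'enyi model. We obtain one bound for all these cases.

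\begin{theorem}\label{thm:gen}
There is an absolute constant $k_0$ such that, for all $n,m,d_1,\dots,d_n$ and all $k_0\le k\le n$, greedy is a $0.78$-approximation in expectation on $\GenR(n,m,d_1,\dots,d_n)$. For every $k\in[n]$ it is a $(1-1/e+c)$-approximation, where $c>0$ is absolute. Both statements also hold for the Erd\H{o}s--R\'enyi bipartite graph $G_{n,m,p}$, for every $p$.
\end{theorem}

\paragraph{Our techniques.} We use two tools for greedy. An exchange argument shows that greedy is optimal among all algorithms that see only the edges at covered right nodes, so any such algorithm gives a lower bound. A family of martingales gives a triangular system of equations for the ends of all phases of greedy.

These tools do not suffice with the trivial bound $\min(kd,n)$ on the optimum. We therefore prove sharper bounds, by interpolation and by the first moment method. For $2\le d\le512$, the comparison reduces to finitely many inequalities between explicit numbers. All the data needed to check them with a calculator are printed in Section~\ref{sec:regions}.

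\paragraph{Open questions.} We do not determine the best constant in Theorem~\ref{thm:main}, nor whether $d=2$ is the worst degree. We also do not know whether the bound $0.9$ holds for every $n$, and we give no explicit values for $n_0$ and $k_0$.

\paragraph{Paper organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:guar} proves Theorems~\ref{thm:main} and~\ref{thm:alln}, and Section~\ref{sec:gen} proves Theorem~\ref{thm:gen}. Three proofs are deferred to Appendix~\ref{app}.

\subsection{Related Work}

The closest work is \cite{BCS26}, from which we take the models and the division of greedy into phases. Our Lemma~\ref{lem:blind} generalizes its comparison of greedy with a fixed set, and our Lemma~\ref{lem:phases} extends its formula for the first phase.

Differential equations for greedy on random set systems go back to \cite{FPS92,BFPS95}, where they give numerical estimates for set cover. Takabe, Maehara and Hukushima \cite{TMH18} study maximum coverage on biregular random graphs with the non-rigorous cavity method and rate equations. Arpino, Dmitriev and Grometto \cite{ADG24} study random hitting set through a greedy algorithm that exposes the candidates in blocks, and we use a similar device in Lemma~\ref{lem:finite}.

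The interpolation method for sparse random structures is due to Franz and Leone \cite{FL03} and Panchenko and Talagrand \cite{PT04}, following Guerra and Toninelli. See \cite{BGT13} for a combinatorial version and \cite{LO18} for prescribed degrees. Lemma~\ref{lem:interp} is a zero-temperature replica-symmetric bound of this kind. We prove it directly, because we need an error term that is uniform in $n$ and the degrees.

\section{Preliminaries}\label{sec:prelim}

The \emph{residual degree} of a left node is its number of uncovered neighbors. At each step, greedy picks an unpicked node of largest residual degree, breaking ties by a fixed order. Let $G_k$ be the number of right nodes it covers in $k$ steps, and let $O_k$ be the optimal value. As in \cite{BCS26}, greedy is a \emph{$\rho$-approximation in expectation} if $\E G_k\ge\rho\,\E O_k$.

We write $U_t$ for the number of uncovered right nodes after $t$ steps, and $p_t=U_{t-1}-U_t$ for the gain at step $t$. The gains of greedy are nonincreasing. \emph{Phase $p$} consists of the steps with gain $p$. In $\LRR(n,d)$ we put $\delta=d/n$ and $\kappa=kd/n$, so that $O_k\le n\min(\kappa,1)$.

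Logarithms are natural. We use the functions
\begin{gather*}
h(w)=1-w+w\log w,\qquad H(a)=-a\log a-(1-a)\log(1-a),\\
\KL(q\|x)=q\log\frac qx+(1-q)\log\frac{1-q}{1-x}.
\end{gather*}
The function $\KL$ is jointly convex. We need three standard facts.
\begin{itemize}
\item A hypergeometric variable $X$ with $d$ draws satisfies $\E e^{\lambda(X-\E X)}\le e^{\lambda^2d/8}$ \cite{Hoe63}.
\item Such a variable has the law of a sum of $d$ independent Bernoulli variables \cite{VM82}.
\item If $Z$ is a function of independent inputs and $Z^{(i)}$ is obtained by resampling input $i$, then $\Var Z\le\sum_i\E[((Z-Z^{(i)})^+)^2]$. This is the Efron--Stein inequality \cite{BLM13}.
\end{itemize}

\section{Approximation Guarantees}\label{sec:guar}

\subsection{Technical Tools}

\paragraph{Blind policies.} A \emph{blind policy} picks left nodes one at a time. It knows the left degrees and may use private randomness. Before each pick, it sees only the edges incident to the right nodes covered so far. It therefore knows all residual degrees, so greedy is blind. Conditionally on what a blind policy has seen, the residual neighborhoods are independent uniform subsets of the uncovered nodes, of known sizes. In other words, the residual instance is again drawn from a model $\GenR$.

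\begin{lemma}\label{lem:blind}
In $\GenR$, no blind policy with $k$ picks has expected coverage larger than $\E G_k$.
\end{lemma}
\begin{proof}
By induction on $k$, applied to the residual instance, it suffices to replace a given policy $\pi$ by one that is as good and makes the same first pick as greedy. Fix the private randomness of $\pi$. Suppose that greedy starts with $i$ and $\pi$ starts with $j\ne i$. Let their neighborhoods be $A$ and $B$, so $|A|\ge|B|$.

The new policy picks $i$, and so learns $A$ and $A\cap B$. It chooses $B'$ uniformly subject to $A\cap B\subseteq B'\subseteq A$ and $|B'|=|B|$. Put $A'=B\cup(A\setminus B')$. The pair $(A',B')$ has the same sizes, union and intersection as $(A,B)$, so by symmetry it has the same law.

The new policy now simulates $\pi$ on the graph in which $i$ and $j$ have neighborhoods $A'$ and $B'$. It copies every pick of $\pi$ after the first, except that it picks $j$ when $\pi$ picks $i$. Since $B'\subseteq A$ and $A'\subseteq A\cup B$, its covered set always contains that of $\pi$. In particular, it knows all the edges that the simulation requires.
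\end{proof}

Taking a fixed set $S$ of at most $k$ nodes recovers the bound of \cite{BCS26}:
\begin{equation}\label{eq:fixed}
\E G_k\ge m\Big(1-\prod_{i\in S}(1-d_i/m)\Big)\ge m\big(1-e^{-\sum_{i\in S}d_i/m}\big).
\end{equation}

\paragraph{All phases of greedy.} The next lemma determines the limiting value of greedy for fixed $d$.

\begin{lemma}\label{lem:phases}
Fix $d\ge2$ and let $n\to\infty$ in $\LRR(n,d)$. The uncovered fraction at the end of phase $r$ converges in probability to a constant $x_r$. These constants satisfy $e^{-d}=x_1\le\dots\le x_d\le x_{d+1}:=1$ and are determined by
\begin{equation}\label{eq:rec}
\sum_{p=r}^d\binom{p-2}{r-2}x_p^{1-r}=\binom{d-1}{r-1}\big(1+d(r-1)\big),\qquad r=d,d-1,\dots,2.
\end{equation}
Define the convex increasing function
\begin{equation}\label{eq:K}
K_d(g)=g+\sum_{r=2}^d\frac{d}{r(r-1)}\,(g-1+x_r)^+ .
\end{equation}
If $kd/n\to\kappa$, then $\E G_k/n\to g_d(\kappa):=\min\{K_d^{-1}(\kappa),\,1-e^{-d}\}$.
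\end{lemma}
\begin{proof}
Run greedy for $n$ steps. Let $r_t(u)$ be the residual degree of $u$ after $t$ steps. For $r\in[d]$, put
\[
Z_t=\sum_{u\text{ unpicked}}\binom{r_t(u)}r\Big/\binom{U_t}r+\sum_{s<t}\binom{p_{s+1}}r\Big/\binom{U_s}r .
\]
We stop this process if $U_t<e^{-d}n/2$. With high probability that never happens, because $(e^{-d}+o(1))n$ right nodes are isolated.

At each step, the term of the picked node moves unchanged to the second sum. For any other unpicked node, $r_{t+1}(u)$ is conditionally hypergeometric, and the conditional mean of $\binom{r_{t+1}(u)}r$ is $\binom{r_t(u)}r\binom{U_{t+1}}r/\binom{U_t}r$. So $Z_t$ is a martingale.

Let $\Delta$ be the largest right degree. A step changes at most $d\Delta$ residual degrees, and changes $\binom{U_t}r$ by a factor $1+O(1/n)$. The increments are therefore $O(\Delta n^{-r})$. Since $\E\Delta^2=O(\log^2n)$, Doob's inequality gives $\max_t|Z_t-Z_0|=o(n^{1-r})$ in probability.

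Let $X_r$ be the uncovered fraction when all residual degrees first drop below $r$, and let $X_{d+1}=1$. At that time the first sum in $Z_t$ vanishes, and the second is a Riemann sum. Since $Z_0=n\binom dr/\binom nr$, we obtain, in probability,
\begin{equation}\label{eq:int}
\sum_{p=r}^d\binom{p-1}{r-1}\int_{X_p}^{X_{p+1}}\frac{dy}{y^r}=d\binom{d-1}{r-1}+o(1).
\end{equation}
Downward induction on $r$ shows that each $X_r$ converges to a constant. For $r\ge2$, integration and Pascal's rule give \eqref{eq:rec}.

Finally, put $p(y)=r$ for $y\in(x_r,x_{r+1}]$. To cover a fraction $g<1-e^{-d}$, greedy takes $n\int_{1-g}^1dy/p(y)+o(n)=nK_d(g)/d+o(n)$ steps.
\end{proof}

The following estimate lets us treat many degrees at once without solving \eqref{eq:rec}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:crit}
Let $d\ge13$ and $D=d-1$. Let $\mathcal C_d$ be the convex set of pairs $(q,x)\in(0,1]\times(0,1)$ with
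\[
D\cdot\KL(q\|x)+\tfrac32-\tfrac73q-\tfrac12\log q\le\log d .
\]
If $j\in[D]$ and $(j/D,x)\in\mathcal C_d$, then $x_{j+1}<x$.
\end{lemma}

\paragraph{Upper bounds on the optimum.} The first bound compares coverage with an additive objective. It is also proved in Appendix~\ref{app}. In $\GenR$, let $T(w)$ be the sum of the $k$ largest of $n$ independent variables with laws $\Bin(d_i,\min(w,1))$.

\begin{lemma}\label{lem:interp}
If all $d_i\le\gamma m$, then for every $w\in(0,1]$,
\[
\E O_k\le\E T(w+m^{-1/2})+m\,h(w)+\gamma m+5\sqrt m .
\]
\end{lemma}

For the second bound, let $\theta\in(0,1)$ and $\beta(u)=\log\frac{1-\theta u}{\theta(1-u)}$. This function is positive and increasing on $[0,1)$. Define
\begin{align*}
F_{\theta,d}(y,\kappa)&=\int_0^y\beta(u)\,du-\kappa\log\frac1\theta-H(\kappa/d)\\
&=h(1-y)-\frac{h(1-\theta y)}\theta-(\kappa-y)\log\frac1\theta-H(\kappa/d).
\end{align*}
It is convex in $(y,\kappa)$. While $\kappa\le d/2$, it decreases in $\kappa$ and increases in $d$.

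\begin{lemma}\label{lem:first}
Fix $d$, and let $n\to\infty$ with $kd/n\to\kappa$ in $\LRR(n,d)$. If $y\in(0,1]$ and $F_{\theta,d}(y,\kappa)>0$, then $\limsup\E O_k/n<y$.
\end{lemma}
\begin{proof}
Fix $k$ left nodes and reveal their $kd$ edges one at a time. Suppose that a fraction $u$ of $R$ is covered. Give the next edge weight $\theta e^{\beta(u)}$ if it covers a new node, and weight $\theta$ otherwise. The first event has probability at most $(1-u)/(1-\delta)$, so the expected weight is at most $\theta+(1-\theta)/(1-\delta)\le1/(1-\delta)$. Hence the product of all the weights has mean $O(1)$.

If at least $y'n$ nodes are covered, this product is at least $\theta^{kd}\exp(n\int_0^{y'}\beta-o(n))$. Markov's inequality and a union bound over the $\binom nk\le e^{nH(k/n)}$ sets give
\[
\Pr[O_k\ge y'n]\le\exp\big(-nF_{\theta,d}(y',\kappa)+o(n)\big).
\]
Now take $y'$ slightly smaller than $y$.
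\end{proof}

\subsection{Analysis For The Different Regions}\label{sec:regions}

\paragraph{Large degrees.} Here a fixed set is already good enough.

\begin{lemma}\label{lem:large}
For all $n$ and $k$, greedy is a $0.7$-approximation in expectation on $\LRR(n,d)$ if $d\ge13$, and a $0.9$-approximation if $d\ge513$.
\end{lemma}
\begin{proof}
Let $\rho\in\{0.7,0.9\}$ and $f=1-(1-\delta)^k$. By \eqref{eq:fixed}, $\E G_k/n\ge f\ge\kappa(1-\kappa/2)$. So we may assume that $f<\rho$ and $\kappa>2(1-\rho)$.

Reveal the neighborhoods of $k$ fixed nodes in order. The $t$-th increment of the Doob martingale of their coverage is $(1-\delta)^{k-t}$ times a centered hypergeometric variable. The coverage thus has mean $nf$ and is subgaussian with variance proxy
\[
v=\frac d4\sum_{t=1}^k(1-\delta)^{2(k-t)}=\frac{nf(2-f)}{4(2-\delta)}.
\]
Taking the maximum over at most $(en/k)^k$ sets gives $\E O_k\le nf+\sqrt{2vk\log(ed/\kappa)}$. Since $\frac{k\delta}{2-\delta}\le\frac12\log\frac1{1-f}$, this implies
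\[
\frac{\E O_k}{nf}\le1+\sqrt{\omega(f)\,\frac{\log(ed/\kappa)}{2d}},\qquad\text{where }\ \omega(f)=\frac{2-f}{2f}\log\frac1{1-f}.
\]
The function $\omega$ is increasing, with $\omega(0.7)<1.12$ and $\omega(0.9)<1.41$. For $\rho=0.7$ and $d\ge13$, the quantity under the root is below $0.176<(3/7)^2$. For $\rho=0.9$ and $d\ge513$, it is below $0.0122<(1/9)^2$.
\end{proof}

\paragraph{Small degrees, every $n$.} We compare greedy with a policy that takes the best of $d$ fresh nodes at each step. The gain from this choice is bounded in Appendix~\ref{app} as follows.

\begin{lemma}\label{lem:best}
Let $3\le d\le12$, and let $X$ be a sum of $d$ independent Bernoulli variables. The maximum $Z$ of $d$ independent copies of $X$ satisfies $\E Z\ge\E X+\frac{35}{64}\Var X$ and $\Var Z\le d-\E X$.
\end{lemma}

\begin{lemma}\label{lem:finite}
If $3\le d\le12$, then $\E G_k\ge0.7\min(kd,n)$ in $\LRR(n,d)$, for all $n$ and $k$.
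\end{lemma}
\begin{proof}
We may assume that $d<n$ and $k\le\lceil n/d\rceil$, so $1+d(k-1)\le n$. Consider the blind policy that first picks a fixed node, and at each later step picks a node of largest residual degree from a new group of $d$ nodes. In this proof $U_t$ refers to that policy. Put $\mu_t=\E U_t/n$ and $\eta=0.52<35/64$.

Given $U_t=xn$, the residual degrees in the next group are independent and hypergeometric, with mean $dx$ and variance at least $d(1-\delta)x(1-x)$. The map $U_t\mapsto\E[U_{t+1}\mid U_t]$ is $1$-Lipschitz, because one more uncovered node raises the best gain by $0$ or $1$. By Lemma~\ref{lem:best} and the law of total variance,
\[
\Var U_{t+1}\le\Var U_t+d(1-\mu_t)\le\Var U_t+dt\delta .
\]
For $t<k$ we have $t\delta<1$, so $\Var(U_t/n)\le1/(2n)\le\delta/6$. A second use of Lemma~\ref{lem:best} gives
\[
\mu_{t+1}\le(1-\delta)\Big(\mu_t-\eta\delta\big(\mu_t(1-\mu_t)-\delta/6\big)\Big),
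\]
which also holds for $t=0$. Consequently,
\[
\log\frac{\mu_t}{\mu_{t+1}}\ge\delta\big(1+\eta(1-\mu_t)\big)+\delta^2\Big(\frac12-\frac\eta{6\mu_t}\Big).
\]

We compare this with the equation $z'=-z(1+\eta(1-z))$. Its solution from $z(0)=\mu$ satisfies $z(s)\ge\mu-(1+\eta)\mu s$, and hence
\[
\log\frac\mu{z(\delta)}\le\delta\big(1+\eta(1-\mu)\big)+\delta^2\,\frac{\eta(1+\eta)\mu}2 .
\]
The convex function $\eta/(6\mu)+\eta(1+\eta)\mu/2$ is below $1/2$ at $\mu=0.3$ and at $\mu=1$. So while $\mu_t\ge0.3$, one step of the policy does at least as well as running the equation for time $\delta$. Solving it from $z(0)=1$ yields
\[
1-\mu_k\ge\min\Big\{0.7,\ \frac{e^{1.52\kappa}-1}{e^{1.52\kappa}+0.52}\Big\}.
\]
The fraction is increasing and concave in $\kappa\ge0$, vanishes at $0$, and exceeds $0.701$ at $1$. Lemma~\ref{lem:blind} completes the proof.
\end{proof}

\paragraph{Degrees $2$ to $4$, large $n$.} In the next two lemmas, $d$ is fixed, $n\to\infty$ and $kd/n\to\kappa>0$. We write $g=g_d(\kappa)$ and $y^*=\limsup\E O_k/n$.

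\begin{lemma}\label{lem:small}
If $2\le d\le4$, then $0.9\,y^*<g$.
\end{lemma}
\begin{proof}
If $g=\kappa$ or $g=1-e^{-d}$, then $y^*\le g$. Otherwise \eqref{eq:K} gives some $j\in[d-1]$ with
\[
g=a_j+\frac{j\kappa}d,\qquad a_j=j\sum_{p=j+1}^d\frac{1-x_p}{p(p-1)}.
\]
Since $\E T(w)\le jk+n\E(\Bin(d,w)-j)^+$, Lemma~\ref{lem:interp} gives $y^*\le c_j+j\kappa/d$ whenever $c_j\ge h(w)+\E(\Bin(d,w)-j)^+$ for some $w$. For $j=d$ this bound holds trivially with $c_d=0$. Combining the bounds for $j$ and $j+1$, we get
\[
0.9\,y^*\le e_j+\frac{j\kappa}d,\qquad e_j=\frac{(9-j)c_j+jc_{j+1}}{10}.
\]
The following values, with $a_j$ computed from \eqref{eq:rec} and rounded down, show that $e_j<a_j$.
\[
\begin{array}{c|cccccc}
(d,j)&(2,1)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)\\\hline
w&1/2&1/4&1/2&1/5&1/3&1/2\\
c_j&.404&.576&.279&.688&.424&.216\\
e_j&.3232&.4887&.1953&.5928&.3400&.1296\\
a_j&.3333&.5102&.2073&.6150&.3456&.1436
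\end{array}
\]
This proves the lemma.
\end{proof}

\paragraph{Degrees $5$ to $512$, large $n$.} We split these degrees into the seven ranges of Table~\ref{tab:cert}. In each range we bound $K_d$ by a piecewise linear function, and then apply Lemma~\ref{lem:first} along it.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|lllllllll}
\toprule
$d$&$x_d$&$x_{d-1}$&$\cdots$\\\midrule
2&.3333\\
3&.3780&.1868\\
4&.4253&.2505&.1155\\
5&.4671&.3070&.1795&.0767\\
6&.5032&.3555&.2359&.1354&.0538\\
7&.5343&.3972&.2850&.1886&.1060&.0394\\
8&.5613&.4333&.3278&.2358&.1551&.0854\\
9&.5849&.4649&.3653&.2778&.1997&.1303&.0705\\
10&.6058&.4927&.3984&.3151&.2399&.1721&.1115&.0592\\
11&.6244&.5174&.4279&.3484&.2763&.2104&.1504&.0967\\
12&.6411&.5395&.4543&.3784&.3091&.2453&.1866&.1330&.0849\\
\bottomrule
\end{tabular}
\caption{Solutions of \eqref{eq:rec}, to within $10^{-4}$. Values below $0.1$ do not affect $K_d$ on $[0,0.9]$.}\label{tab:x}
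\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|cccccccccc}
\toprule
$d$&$\xi$&$x=.9$&.8&.7&.6&.5&.4&.3&.2&.15&.1\\\midrule
13--16&.79&&&.960&.895&.805&.695&.565&.415&.325&.230\\
17--24&.85&&.980&.930&.855&.760&.650&.525&.385&.305&.220\\
25--42&.90&&.955&.890&.805&.705&.600&.480&.350&.275&.200\\
43--100&.95&.980&.915&.835&.745&.645&.540&.425&.305&.240&.175\\
101--512&.99&.945&.860&.770&.670&.575&.470&.365&.255&.195&.135\\
\bottomrule
\end{tabular}
\caption{Values $Q(x)$ with $(Q(x),x)\in\mathcal C_d$. Each row also includes the point $Q(\xi)=1$.}\label{tab:Q}
\end{table}

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l|l|l}
\toprule
$d$&breakpoints $g$&bounds $\bar K(g)$&$\theta$ on each segment&$10^3\cdot$margin $\ge$\\\midrule
5--7&.73, .81, .9&.810, .950, 1.166&.08, .14&15, 5\\\midrule
8--12&.66, .78, .9&.731, .938, 1.232&.12, .22&25, 13\\\midrule
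13--16&.5, .7, .8, .9&.542, .845, 1.058, 1.385&.14, .29, .38&5, 16, 6\\\midrule
17--24&.5, .6, .7, .8, .9&.555, .701, .876, 1.104, 1.450&.12, .24, .36, .42&24, 16, 11, 4\\\midrule
25--42&.4, .6, .7, .8, .9&.437, .728, .918, 1.167, 1.547&.18, .33, .43, .50&7, 15, 12, 6\\\midrule
43--100&.3, .5, .6, .7,&.324, .598, .770, .981,&.18, .34, .45,&9, 13, 11,\\
&.8, .9&1.264, 1.698&.54, .60&9, 4\\\midrule
101--512&.2, .4, .5, .6,&.215, .479, .641, .835,&.25, .41, .53,&5, 9, 7,\\
&.7, .8, .9&1.079, 1.412, 1.953&.62, .68, .72&6, 5, 2\\
\bottomrule
\end{tabular}
\caption{The data for Lemma~\ref{lem:mid}. The function $\bar K$ is linear between consecutive breakpoints.}\label{tab:cert}
\end{table}

\begin{lemma}\label{lem:mid}
If $5\le d\le512$, then $0.9\,y^*<g$.
\end{lemma}
\begin{proof}
Let $[d_-,d_+]$ be the range containing $d$.

\emph{Step 1: $K_d\le\bar K$.} Since $K_d$ is convex, it suffices to check the breakpoints. For $d\le12$, substitute Table~\ref{tab:x} into \eqref{eq:K}.

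Let $d\ge13$ and $D=d-1$. The points $(Q(x),x)$ of Table~\ref{tab:Q} lie in $\mathcal C_d$, and so does $(0.1,0.1)$. This is checked by substitution at $d_-$ and $d_+$, which suffices because $\log d$ is concave. Let $\chi(q)$ be the lower convex envelope of these points, extended by the value $0.1$ for $q<0.1$. It is convex and nondecreasing.

As $\mathcal C_d$ is convex, Lemma~\ref{lem:crit} gives $x_{j+1}\le\chi(j/D)$ whenever $j/D\ge0.1$. The same bound holds for smaller $j$, since the $x_r$ are nondecreasing in $r$ and the interval $[0.1,Q(0.1)]$, on which $\chi=0.1$, has length at least $1/D$.

Fix $x\in[0.1,\xi]$. The function $\phi(u)=(\chi(1/u)-x)^+$ is convex and nonincreasing for $u\ge1$. For $1\le j<D$, consider the interval
\[
I_j=\Big[\frac d{j+1}-\frac1{2D},\ \frac dj-\frac1{2D}\Big].
\]
Its length is $d/(j(j+1))$. Its midpoint is at most $D/j$: with $s=D-j$, this is the inequality $(j+1-s)(j+s)\le j(j+1)$. By Jensen's inequality, the term $r=j+1$ of $K_d(1-x)$ is at most $\int_{I_j}\phi$. The term $r=d$ is at most $(\xi-x)/D$. Summing, and putting $\hat Q(y)=\max\{q:\chi(q)\le y\}$, we get
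\begin{align*}
K_d(1-x)&\le1-x+\frac{\xi-x}D+\int_{1+\frac1{2D}}^\infty\phi(u)\,du\\
&=1-\xi+\int_x^\xi\max\Big\{1+\frac1D,\ \frac1{\hat Q(y)}+\frac1{2D}\Big\}\,dy .
\end{align*}
The function $\hat Q$ is concave, so the integrand is convex and the trapezoid rule overestimates the integral. Apply this rule at the nodes of Table~\ref{tab:Q}, including $\xi$, and use $\hat Q\ge Q$ and $D\ge d_--1$. The results are at most the values $\bar K$ in Table~\ref{tab:cert}.

\emph{Step 2: the first-moment exponent is positive along $\bar K$.} On each segment of Table~\ref{tab:cert}, with the listed $\theta$, the function
\[
\Phi(y)=F_{\theta,d_-}\big(y,\bar K(0.9y)\big)
\]
is convex. If $y$ ranges over $[y_0-\ell,y_0+\ell]$ on this segment, then $\Phi(y)\ge\Phi(y_0)-\ell|\Phi'(y_0)|$. This last number is the margin in the table, and it is positive in every case. For example, on the second segment of the first row we have $y_0=0.95$, $\ell=0.05$, $\Phi'(y_0)\approx0.0041$ and
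\[
\Phi(y_0)\approx0.80021-0.06618-0.21234-0.51607\approx0.0056 .
\]

\emph{Step 3: comparison.} If $g>0.9$ there is nothing to prove. Otherwise $g<1-e^{-d}$, so $\kappa=K_d(g)$. The first breakpoint $g_0$ of each row satisfies $\bar K(g_0)<g_0/0.9$. If $g\le g_0$, convexity of $K_d$ therefore gives $y^*\le\kappa<g/0.9$. If $g>g_0$, then Steps 1 and 2 and the monotonicity of $F$ give $F_{\theta,d}(g/0.9,\kappa)>0$. Lemma~\ref{lem:first} then shows that $y^*<g/0.9$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\E G_k<0.9\,\E O_k$ along a sequence of triples $(n,d,k)$ with $n\to\infty$. Greedy is optimal for $d=1$, so $2\le d\le512$ by Lemma~\ref{lem:large}. By \eqref{eq:fixed} we also have $kd/n>0.2$. Pass to a subsequence on which $d$ is constant and $kd/n\to\kappa\in[0.2,d]$. Then $\E G_k/n\to g_d(\kappa)$ by Lemma~\ref{lem:phases}, which contradicts Lemma~\ref{lem:small} or Lemma~\ref{lem:mid}.
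\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
Lemmas~\ref{lem:large} and~\ref{lem:finite} cover $d\ge3$, and $d=1$ is trivial. For $d=2$, let $t$ be the length of phase $2$ when the budget is unlimited. Then $G_k=\min\{2k,\,k+t,\,O_n\}$. Each left node has at most one neighbor outside the $2t$ nodes covered in that phase, so $O_k\le\min\{2k,\,k+2t,\,O_n\}$. Since $k+t=\frac14(2k)+\frac12(k+2t)$, we get $G_k\ge\frac34O_k$.
\end{proof}

\section{Generalization to Unbalanced and Non-Regular Graphs}\label{sec:gen}

The classical analysis of greedy uses $O_k-G_t\le kp_{t+1}$. When no single node covers a constant fraction of $R$, Lemma~\ref{lem:interp} lets us replace the factor $k$ by a smaller one.

\begin{lemma}\label{lem:gen}
For every $\epsilon>0$ there is a $\gamma>0$ with the following property. In $\GenR$, if $k\ge1000$ and all $d_i\le\gamma m$, then $\E G_k\ge0.781\,\E O_k-\epsilon m$.
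\end{lemma}
\begin{proof}
We may assume that some degree is positive, so $m\ge1/\gamma$. All $o(\cdot)$ terms below refer to $\gamma\to0$ and are uniform in the other parameters.

\emph{A nested version of greedy.} Let $V_i\subseteq[m]$ be independent uniform sets of sizes $d_i$. Start from $U_0=m$. At step $t+1$, pick the unpicked $i$ with the largest $|V_i\cap[U_t]|$, call this number $p_{t+1}$, and put $U_{t+1}=U_t-p_{t+1}$. Given the past counts, the new counts of the unpicked nodes are independent and hypergeometric, exactly as the residual degrees are under greedy. So $m-U_k$ has the law of $G_k$.

Let $\mathcal F$ record the picks and the gains. Let $M(u)$ be the sum of the $k$ largest of all $n$ numbers $|V_i\cap[u]|$, and let $\bar M(u)=\E[M(u)\mid\mathcal F]$. We claim that there is a number $A=\E O_k-o(m)$, with $A\le m$, such that with probability $1-o(1)$,
\begin{equation}\label{eq:top}
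\bar M(u)\ge A-m\,h(u/m)\qquad\text{for all }u\in\{0,\dots,m\}.
\end{equation}
Indeed, $|V_i\cap[u]|$ stochastically dominates $\Bin(d_i,(u/m-\gamma)^+)$. The function $h$ is uniformly continuous and $h(0)=1$. So Lemma~\ref{lem:interp} gives $\E M(u)\ge\E O_k-mh(u/m)-o(m)$.

Resampling $V_i$ lowers $M(u)$ only if $i$ is among the top $k$, and then by at most $|V_i\cap[u]|\le\gamma m$. By Efron--Stein, $\Var\bar M(u)\le\Var M(u)\le\gamma m\,\E M(u)$. For $\zeta\in(0,1)$, Chebyshev's inequality now gives
\[
\Pr\big[\bar M(u)<\min(m,\E M(u))-\zeta m\big]\le\gamma/\zeta^2 .
\]
Take $\zeta=\gamma^{1/4}$ and a union bound over a grid of $O(1/\zeta)$ values of $u$ with spacing at most $\zeta m$. Since $\bar M$ is nondecreasing, \eqref{eq:top} follows.

\emph{An inequality for the gains.} Assume \eqref{eq:top}, and put $v_t=A-(m-U_t)\le U_t$. It suffices to show that $m-U_k\ge0.781A$, so we may assume $v_k>0$.

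Fix $t<k$ and write $p=p_{t+1}$. Every node not picked in the first $t$ steps has at most $p$ elements in $[U_t]$. For $s<t$, let $Y_s$ be the number of elements in $[U_t]$ of the set picked at step $s+1$. Given $\mathcal F$, that set meets $[U_s]$ in a uniform subset of size $p_{s+1}\ge p$. Discarding $p$ of these elements at random shows that $\E[(Y_s-p)^+\mid\mathcal F]\le(p_{s+1}-p)U_t/U_s$. Therefore
\[
\bar M(U_t)\le kp+\sum_{s<t}(p_{s+1}-p)\frac{U_t}{U_s}\le p\Big(k-\sum_{s<t}\frac{U_t}{U_s}\Big)+U_t\log\frac m{U_t}.
\]
We combine this with \eqref{eq:top}, using $mh(U_t/m)+U_t\log(m/U_t)=m-U_t$ and $U_t/U_s\ge v_t/v_s$. After division by $v_t$, the result is
\begin{equation}\label{eq:gain}
1+p_{t+1}\sum_{s<t}\frac1{v_s}\le\frac{k\,p_{t+1}}{v_t},\qquad\text{where }p_{t+1}=v_t-v_{t+1}.
\end{equation}

\emph{Summation.} Let $\omega=v_k/v_0$. Multiply \eqref{eq:gain} by $\lambda_t=\frac12\big(1+\frac{v_k^2}{v_tv_{t+1}}\big)$ and sum over $t<k$. By telescoping, $\sum_{s<t<k}\lambda_tp_{t+1}=\frac12(v_{s+1}-v_k^2/v_{s+1})$. So the left side equals
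\[
\sum_{s<k}\frac12\Big(1+\frac{v_{s+1}}{v_s}\Big)\ge k-\frac12\log\frac1\omega .
\]
Since $\frac{p_{t+1}}{v_t^2v_{t+1}}\le\frac12(v_{t+1}^{-2}-v_t^{-2})$, the right side is at most $k\big(\frac12\log\frac1\omega+\frac{1-\omega^2}4\big)$. Hence
\[
1\le\frac12\Big(1+\frac1k\Big)\log\frac1\omega+\frac{1-\omega^2}4 .
\]
This expression decreases in $\omega$, and for $k\ge1000$ it is below $0.999$ at $\omega=0.219$. Thus $\omega<0.219$, and $m-U_k=(1-\omega)A\ge0.781A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\epsilon=10^{-4}$ and take $\gamma$ from Lemma~\ref{lem:gen}. Call a node \emph{large} if its degree exceeds $\epsilon\gamma m$. Put $J=\lceil\log(1/\epsilon)/(\epsilon\gamma)\rceil$ and $k_0=10^4J$, and let $k\ge k_0$.

If there are at least $J$ large nodes, then $\E G_k\ge(1-\epsilon)m$ by \eqref{eq:fixed}. Otherwise, consider the blind policy that picks all large nodes and then runs greedy for $k-J$ steps. Suppose that the large nodes leave $U$ right nodes uncovered. If $U<\epsilon m$, the policy covers at least $O_k-\epsilon m$ nodes. If not, all residual degrees are at most $\gamma U$, so Lemma~\ref{lem:gen} applies to the residual instance. On that instance, $k-J$ steps of greedy collect at least a $1-J/k$ fraction of what $k$ steps collect. Moreover, $O_k$ is at most $m-U$ plus the residual optimum. In all cases, Lemma~\ref{lem:blind} gives
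\[
\E G_k\ge0.781(1-10^{-4})\,\E O_k-10^{-4}m .
\]

Let $\Sigma$ be the sum of the $k$ largest degrees. If $\Sigma\ge0.4m$, then $\E O_k\ge0.32m$ by \eqref{eq:fixed}, and the display gives $\E G_k\ge0.78\,\E O_k$. If $\Sigma<0.4m$, then \eqref{eq:fixed} gives $\E G_k\ge0.8\Sigma\ge0.8\,\E O_k$.

For $k<k_0$, the worst-case guarantee $1-(1-1/k)^k$ of \cite{NWF78} is at least $1-(1-1/k_0)^{k_0}>1-1/e$. Finally, $G_{n,m,p}$ conditioned on its left degrees is an instance of $\GenR$, so both bounds pass to it by averaging.
\end{proof}

\begin{thebibliography}{BFPS95}
\small
\bibitem[ADG24]{ADG24} G. Arpino, D. Dmitriev, N. Grometto. Greedy heuristics and linear relaxations for the random hitting set problem. APPROX/RANDOM 2024. arXiv:2305.05565.
\bibitem[BCS26]{BCS26} E. Balkanski, J. Chatzitheodorou, F. Sentenac. On the average-case performance of greedy for maximum coverage. ICALP 2026, LIPIcs 374, Article 20. arXiv:2604.24884.
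\bibitem[BFPS95]{BFPS95} J. Blot, W. Fernandez de la Vega, V. Th. Paschos, R. Saad. Average case analysis of greedy algorithms for optimisation problems on set systems. \emph{Theoret. Comput. Sci.} 147, 1995.
\bibitem[BGT13]{BGT13} M. Bayati, D. Gamarnik, P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.} 41, 2013.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Fei98]{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem[FL03]{FL03} S. Franz, M. Leone. Replica bounds for optimization problems and diluted spin systems. \emph{J. Stat. Phys.} 111, 2003.
\bibitem[FPS92]{FPS92} W. Fernandez de la Vega, V. Th. Paschos, R. Saad. Average case analysis of a greedy algorithm for the minimum hitting set problem. LATIN 1992.
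\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem[LO18]{LO18} M. Lelarge, M. Oulamara. Replica bounds by combinatorial interpolation for diluted spin systems. \emph{J. Stat. Phys.} 173, 2018. arXiv:1708.02457.
\bibitem[MS77]{MS77} F. J. MacWilliams, N. J. A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem[NWF78]{NWF78} G. L. Nemhauser, L. A. Wolsey, M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Programming} 14, 1978.
\bibitem[PT04]{PT04} D. Panchenko, M. Talagrand. Bounds for diluted mean-fields spin glass models. \emph{Probab. Theory Related Fields} 130, 2004.
\bibitem[TMH18]{TMH18} S. Takabe, T. Maehara, K. Hukushima. Typical approximation performance for maximum coverage problem. \emph{Phys. Rev. E} 97, 2018. arXiv:1706.08721.
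\bibitem[VM82]{VM82} V. A. Vatutin, V. G. Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 1982.
\end{thebibliography}

\appendix
\section{Omitted Proofs Of Section 3}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Write $b(j;N,t)=\binom Njt^j(1-t)^{N-j}$, $q=j/D$ and $s=D-j$. Pass to the limit in \eqref{eq:int}, multiply by $\zeta^{r-1}$, and sum over $r\in[d]$. This gives the polynomial identity
\[
\int_{x_1}^1\Big(1+\frac\zeta y\Big)^{p(y)-1}\frac{dy}y=d\,(1+\zeta)^D .
\]
Suppose that $x\le x_{j+1}$. Put $\zeta=x(z-1)$ and compare the coefficients of $z^j$. Only $y>x_{j+1}$ contributes, so
\begin{equation}\label{eq:pmf}
d\cdot b(j;D,x)=\int_{x_{j+1}}^1b\big(j;p(y)-1,x/y\big)\frac{dy}y\le\int_0^1\max_{j\le N\le D}b(j;N,t)\,\frac{dt}t=:I .
\end{equation}
The maximum is attained at $N$ for $t\in[\frac j{N+1},\frac jN]$, and at $D$ for $t\le j/D$. Let $P_N(t)=\Pr[\Bin(N,t)\ge j]$, so $P_{j-1}=0$. Then $P_N'(t)=\frac jt\,b(j;N,t)$ and $P_N(t)-P_{N-1}(t)=\frac jN\,b(j;N,t)$. Hence
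\[
I=\frac1j\sum_{N=j}^D\big(P_N(j/N)-P_{N-1}(j/N)\big)=\sum_{N=j}^D\frac{b(j;N,j/N)}N .
\]
Let $S=I/b(j;D,q)$. Since $b(j;D,x)=b(j;D,q)e^{-D\KL(q\|x)}$, inequality \eqref{eq:pmf} says that
\begin{equation}\label{eq:S}
\log d\le D\cdot\KL(q\|x)+\log S .
\end{equation}

We claim that $S<q^{-1/2}\big(\frac73(1-q)+\frac16\big)$. If $s=0$, this holds because $S=1/D$. Let $s\ge1$, and write $i!=\sqrt{2\pi i}\,(i/e)^ie^{\varepsilon_i}$. For $N=j+i$ with $i\ge1$,
\[
b(j;N,j/N)=\sqrt{\frac N{2\pi ji}}\;e^{\varepsilon_{j+i}-\varepsilon_i-\varepsilon_j}.
\]
The differences $\varepsilon_i-\varepsilon_{i+1}=(i+\frac12)\log(1+\frac1i)-1$ decrease in $i$, so $\varepsilon_{j+i}-\varepsilon_i$ increases in $i$. The term $N=j+i$ of $S$ is thus at most $\sqrt{s/(ijD)}$. The term $N=j$ is at most $\sqrt{8s/(jD)}$, by the bound $b(j;D,q)\ge\sqrt{D/(8js)}$ \cite[Ch.~10, Lemma~7]{MS77}. Now use $\sum_{i\le s}i^{-1/2}\le2\sqrt{s+1/2}-\sqrt2$ and $\sqrt{2s}\le s/3+3/2$. We get
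\[
S\le\frac{2\sqrt{s(s+1/2)}+\sqrt{2s}}{D\sqrt q}<\frac{7s/3+2}{D\sqrt q}.
\]
Since $D\ge12$, the claim follows. With $\log u\le u-1$, it gives $\log S<\frac32-\frac73q-\frac12\log q$. So \eqref{eq:S} contradicts $(q,x)\in\mathcal C_d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
The claim is trivial for $m\le25$, so let $m>25$. Give left node $i$ a family of $d_i$ independent uniform points of $(0,m]$. For an integer $a\ge0$ and a real $b\ge0$ with $a+b\le m$, define the \emph{score} of $S\subseteq L$ as
\[
\#\{c\in[a]:\ S\text{ has a point in }(c-1,c]\}+\#\{\text{points of }S\text{ in }(m-b,m]\}.
\]
Let $\Psi(a,b)$ be the expected maximum score over sets of size $k$. It is nondecreasing in $a$ and $b$, and $\Psi(0,b)=\E T(b/m)$.

The cells $(c-1,c]$ hit by node $i$ form a uniform set whose size has mean at least $(1-\gamma)d_i$. So we can obtain these sets from $\GenR$ by deleting edges at random, where each edge survives with conditional probability at least $1-\gamma$. Evaluating the score at the original optimum gives
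\begin{equation}\label{eq:repl}
\Psi(m,0)\ge\E O_k-\gamma m .
\end{equation}

\emph{Local changes.} Let $\ell=m-a-b>1$. Condition on the points outside $(a,m-b]$. The remaining points are independent and uniform in that interval. Let $N$ be the number of them that belong to nodes lying in at least one maximizing set. Scores are integers, and a new cell raises each score by at most $1$. So the new cell raises the maximum exactly when it receives one of these $N$ points. The same holds for an extension of $(m-b,m]$ that receives at most one point. Hence
\[
\Psi(a+1,b)-\Psi(a,b)=\E\big[1-(1-1/\ell)^N\big],\qquad\frac{\partial\Psi}{\partial b}(a,b)=\frac{\E N}\ell .
\]
Here $\Psi$ is a polynomial in $b$, so the derivative exists.

The tangent to $1-e^{-z}$ at $z=\log(1/w)$ gives $1-e^{-z}\le h(w)+\min(wz,1)$. Also $-\log(1-1/\ell)\le1/(\ell-1)$. With $q(a,b)=\E\min(wN/\ell,1)\in[0,1]$, we obtain
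\begin{equation}\label{eq:local}
\Psi(a+1,b)-\Psi(a,b)\le h(w)+q(a,b)+\frac1{\ell-1},\qquad\frac{\partial\Psi}{\partial b}(a,b)\ge\frac{q(a,b)}w .
\end{equation}

\emph{Interpolation.} Let $m'=m-\lceil2\sqrt m\rceil-1$. For $0\le a\le m'$, let $W_a$ be the interval of length $\sqrt m$ with left endpoint $w(m'-a)$. Let $\varphi(a)$ be the average of $\Psi(a,b)$ over $b\in W_a$.

Fix $a<m'$. For $b\in W_a\cup W_{a+1}$ we have $\ell\ge\sqrt m+1$. Let $\bar\Psi$ and $\bar q$ be the averages of $\Psi(a,\cdot)$ and $q(a,\cdot)$ over $W_{a+1}$. The first inequality in \eqref{eq:local} gives
\[
\varphi(a+1)\le\bar\Psi+h(w)+\bar q+m^{-1/2}.
\]
Now slide the window from $W_{a+1}$ to $W_a$, a distance $w\le1$. Along the way, the average of $q(a,\cdot)$ stays at least $\bar q-m^{-1/2}$. So the second inequality in \eqref{eq:local} gives $\varphi(a)\ge\bar\Psi+\bar q-m^{-1/2}$. Therefore $\varphi(a+1)\le\varphi(a)+h(w)+2m^{-1/2}$, and summing yields
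\[
\varphi(m')\le\varphi(0)+mh(w)+2\sqrt m .
\]
Finally, $\varphi(0)\le\E T(w+m^{-1/2})$ and $\varphi(m')\ge\Psi(m',0)\ge\Psi(m,0)-3\sqrt m$. Together with \eqref{eq:repl}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:best}]
First let $Y$ be a sum of four independent, possibly constant, Bernoulli variables with variances $\sigma_l^2$. Put $\sigma^2=\sum_l\sigma_l^2\le1$, and let $Y'$ be an independent copy of $Y$. For integers $z$ we have $|z|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos zt}{1-\cos t}\,dt$. Hence
\[
\E\max(Y,Y')-\E Y=\tfrac12\E|Y-Y'|=\frac1{4\pi}\int_{-\pi}^\pi\frac{1-\prod_l\big(1-2\sigma_l^2(1-\cos t)\big)}{1-\cos t}\,dt .
\]
By the AM--GM inequality, the numerator is at least $1-(1-\sigma^2(1-\cos t)/2)^4$. This is concave in $\sigma^2$ and vanishes at $0$, so it is at least $\sigma^2$ times its value at $\sigma^2=1$. That value corresponds to $Y\sim\Bin(4,1/2)$, for which $\frac12\E|Y-Y'|=35/64$. Thus $\E\max(Y,Y')\ge\E Y+\frac{35}{64}\Var Y$.

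Split the $d$ summands of $X$ into $b=\lceil d/4\rceil$ blocks of size at most four. For $3\le d\le12$ we have $2^b\le d$. Run a knockout tournament among $2^b$ copies of $X$, in which round $i$ is decided by the sum over block $i$ alone. The blocks are independent, so the winner's $i$-th block sum is distributed as the maximum of two independent copies. Summing over the blocks gives the bound on $\E Z$.

For the variance, resample one Bernoulli variable in one copy. This lowers $Z$ only if that copy is the unique maximizer and the new value is $0$, and then it lowers $Z$ by at most $1$. Efron--Stein gives $\Var Z\le d-\E X$.
\end{proof}

\end{document}
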